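# Roots, composition factors and limits of functions of bounded additive complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The additive complexity of a rational function is the number of additions needed to compute it when multiplications and divisions are free. We prove that it stays bounded, independently of all degrees, under three operations: taking an isolated rational solution of a system of polynomial equations, taking the inner factor of a composition, and passing to the limit in a one-parameter family. The first two statements are the analogues, for arbitrary straight-line programs, of the Erdős–Rényi and Schinzel conjectures and of the Fuchs–Mantova–Zannier theorem on sparse polynomials. The third shows that the limit of a semi-algebraic family of bounded additive complexity is described, outside a hypersurface, by polynomials of bounded additive complexity.

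## 1. Introduction

Throughout, $\mathbb F$ is $\mathbb R$ or $\mathbb C$, and $X=(X_1,\dots,X_k)$. A *monomial* in a list of functions is a constant times a product of integer powers of them.

**Definition 1.1.** A function $f\in\mathbb F(X)$ has *additive complexity* $L(f)\le a$ if there are non-zero $Q_1,\dots,Q_a\in\mathbb F(X)$ such that each $Q_j$ is a sum of two monomials in $X,Q_1,\dots,Q_{j-1}$, and $f$ is a monomial in $X,Q_1,\dots,Q_a$. If all exponents can be taken non-negative, $f$ has *division-free* additive complexity at most $a$.

Clearing denominators step by step shows that if $L(f)\le a$, then $f$ is a quotient of two polynomials of division-free additive complexity at most $a$ [9, p. 152].

Additive complexity controls topology even when the degree is arbitrarily large. It bounds the number of real zeros [5, 14] and the number of topological types [9]. Basu and Vorobjov [4] gave a singly exponential bound on the number of homotopy types in the division-free case. Barone and Basu [2, 3] extended it to programs with division by studying limits of one-parameter families, whose topology they control without obtaining formulas for them.

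These results apply only to objects that come with a short program. We study the underlying algebraic question: which objects defined *implicitly* by short programs have short programs themselves?

### 1.1. Main results

**Theorem 1.2.** *For all $k,m,s,a$ there is a number $B_1$ with the following property. Let $F_1,\dots,F_s\in\mathbb F[X,Y_1,\dots,Y_m]$ have division-free additive complexity at most $a$. Let $g=(g_1,\dots,g_m)\in\mathbb F(X)^m$ be a solution of*
$$F_1(X,Y)=\dots=F_s(X,Y)=0$$
*which is isolated among the solutions over the algebraic closure of $\mathbb F(X)$. Then $L(g_i)\le B_1$ for every $i$.*

**Corollary 1.3.** *If $F\in\mathbb F[X,Y]$ is non-zero, $L(F)\le a$, and $g\in\mathbb F(X)$ satisfies $F(X,g)=0$, then $L(g)$ is bounded in terms of $k$ and $a$. In particular, $L(g)$ is bounded in terms of $k$ and $L(g^n)$, uniformly in $n\ge1$.*

**Theorem 1.4.** *For every $a$ there is a number $B_2$ such that, for non-constant rational functions $G$ and $g$ of one variable, $L(G\circ g)\le a$ implies $L(g)\le B_2$.*

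Let $\mathcal P$ be the field of Puiseux series in $\varepsilon$ over $\mathbb F$. A non-zero $f\in\mathcal P(X)$ can be written as $\varepsilon^\mu(\operatorname{in}f+o(1))$ with $0\ne\operatorname{in}f\in\mathbb F(X)$.

**Theorem 1.5.** *For all $k,a$ there is a number $B_3$ such that, if $f\in\mathcal P(X)$ has additive complexity at most $a$ with constants from $\mathcal P$, then $L(\operatorname{in}f)\le B_3$.*

### 1.2. A few remarks

**Remark 1.6.** No degree is assumed bounded. This includes the degree in $Y$ in Theorem 1.2 and the order of cancellation in $\varepsilon$ in Theorem 1.5. In Theorem 1.4 nothing is assumed about the complexity of $G$.

**Remark 1.7.** In Theorem 1.2 it is not enough that some coordinates of the solution be rational. In Theorem 1.4 the outer factor need not have bounded complexity. Chebyshev polynomials show both (Section 6).

**Remark 1.8.** The proofs use ultrapowers and give no explicit values for the $B_i$. We also do not treat arbitrary irreducible factors. Corollary 6.1 covers factors of polynomials whose degree in one variable is bounded.

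### 1.3. Outline of the proof of Theorem 1.2

A sequence of counterexamples gives one example with non-standard exponents. The intermediate results of the program generate a field $E$ of finite transcendence degree, whose differentials are spanned by the $dX_i$ and by logarithmic relations.

Let $D\subset E$ consist of the functions whose degree is infinitesimal compared with the largest degree present. We show that $E$ is purely transcendental over $D$, generated by functions with few distinct zeros and poles. The main step is to exclude ramified covers of a torus (Proposition 3.1). For this we apply a differential operator to an algebraic function so as to remove its poles at infinity, and show that the result has small degree. The field $D$ is of the same kind as $E$, and we conclude by induction on the transcendence degree.

### 1.4. Connection to prior work

Erdős and Rényi conjectured that the number of terms of $g$ is bounded in terms of the number of terms of $g^2$. Schinzel [17] proved this, and Zannier [18] proved Schinzel's conjecture on compositions. Fuchs, Mantova and Zannier [10] treated rational roots of sparse equations of bounded degree in $Y$ and, using [11], compositions of rational functions.

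These theorems concern polynomials in powers of $X$. Our hypothesis allows arbitrary powers of every intermediate result, nested to any depth. For sparse data the earlier conclusions are sharper than ours and are effective. The non-standard formulation of the sparse problem is due to Fornasiero and is discussed in [10].

The estimates in Section 2.3 are known in substance. They come from Brownawell–Masser [6], Corvaja–Zannier [8], Levin [16] and Guo–Nguyen–Sun–Wang [12], together with Steinmetz's device for moving coefficients. We give short proofs of the versions we need. Proposition 3.1 is related to the results of [10, 12] on integral points on covers of tori, and needs no hypothesis on the branch locus. The use of logarithmic differentials follows Ax [1].

For total circuit size, factors were studied by Kaltofen [13] and Bürgisser [7], and limits by Lehmkuhl and Lickteig [15]. Those bounds depend on degrees or on the number of multiplications.

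Section 2 contains preliminaries. Sections 3, 4 and 5 prove the three theorems, and Section 6 gives applications.

## 2. Certain Preliminaries

### 2.1. Ultrapowers

Fix a non-principal ultrafilter on $\mathbb N$. Put $\mathbf C={}^*\mathbb F$ and $\mathbf K={}^*(\mathbb F(X))$. Degrees, valuations and $L$ extend to $\mathbf K$, with values in ${}^*\mathbb Z$. Let
$$\mathbf A=\{f\in\mathbf K:\ L(f)\text{ is finite}\}.$$
This is a subfield containing $\mathbf C$ and all functions of finite degree. It is closed under powers with exponents in ${}^*\mathbb Z$.

If one of the theorems failed, there would be a sequence of examples with the same parameters in which the complexity to be bounded tends to infinity. So it suffices to show that the corresponding element of $\mathbf K$ lies in $\mathbf A$. Algebraic terms such as "polynomial ring" and "finitely generated" have their standard meaning unless we say "internal".

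### 2.2. Heights and a derivation

A *place* $v$ is a prime divisor of $\mathbb P^k_{\mathbb F}$, identified with its valuation. We have $\sum_v\deg(v)\,v(f)=0$ for $f\neq0$. The *height* of $f$ is its degree,
$$h(f)=\sum_v\deg(v)\max(0,-v(f)).$$
The *support* of $f$ is the set of places with $v(f)\ne0$. The size of a set of places is the sum of their degrees.

Fix real numbers $\lambda_1,\dots,\lambda_k$ that are linearly independent over $\mathbb Q$, and let
$$\xi=\sum_i\lambda_iX_i\,\partial/\partial X_i .$$
This vector field is regular on $\mathbb P^k$. Hence it preserves the local ring of every place, and $v(\xi f)\ge v(f)-1$.

A polynomial $p$ dividing $\xi p$ is an eigenvector of $\xi$, hence a monomial in $X$. It follows that the constants of $\xi$ in $\mathbf K$ are $\mathbf C$. It also follows that the poles of $\xi f/f$ are simple and, apart from the $k+1$ coordinate hyperplanes, are exactly the support of $f$.

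Now fix an infinite $H\in{}^*\mathbb N$. We use the following terms.

- A number is *small* if it is at most $H/n$ for every standard $n\ge1$.
- An internal set of places is *small* if its size is small.
- An internal function $\phi\ge0$ on places is *negligible* if $\sum_v\deg(v)\phi(v)$ is small.

Let $\mathbf K_0=\{f\in\mathbf K: h(f)\text{ is small}\}$. This subfield is stable under $\xi$ and algebraically closed in $\mathbf K$. A function $f\ne0$ has small support if and only if $\xi f/f\in\mathbf K_0$.

### 2.3. Polynomials in functions with small support

In this subsection and in Section 3.1 we assume the following.

> **(U)** $D$ is a $\xi$-stable field with $\mathbf C\subset D\subset\mathbf K_0$. The elements $u_1,\dots,u_r\in\mathbf K^*$ satisfy $h(u_i)=O(H)$ and $\xi u_i/u_i\in D$. For $0\ne\alpha\in\mathbb Z^r$ we have $u^\alpha\notin\mathbf K_0$.

Put $R=D[u_1^{\pm1},\dots,u_r^{\pm1}]$. The derivation $\xi$ maps each $Du^\alpha$ into itself.

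**Lemma 2.1.** *The $u_i$ are algebraically independent over $D$. If $P\in R$ is irreducible, then $P$ does not divide $\xi P$.*

*Proof.* Take a shortest relation $\sum a_\alpha u^\alpha=0$ and divide it by one of its terms. Applying $\xi$ gives a shorter relation, which must be trivial. So all terms are constants, contradicting (U).

If $P$ divides $\xi P$, comparison of Newton polytopes gives $\xi P=cP$ with $c\in D$. Then the ratio of two distinct terms of $P$ is constant, which again contradicts (U). ∎

For non-zero $P=\sum a_\alpha u^\alpha\in R$ define
$$\lambda_P(v)=\max\Big(0,\ v(P)-\min_{a_\alpha\ne0}v(u^\alpha)\Big).$$
Outside a small set of places, $\lambda_P(v)=v(P)$.

**Lemma 2.2.** *Let $P,Q\in R$ be non-zero.*

(a) *The restriction of $\lambda_P$ to any small set is negligible.*

(b) *If $P$ has at least two terms, then $\lambda_P$ is not negligible.*

(c) *If $P$ and $Q$ are coprime, then $\min(\lambda_P,\lambda_Q)$ is negligible.*

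*Proof.* (a) The $n$ terms of $P$ are linearly independent over $\mathbf C$, so their Wronskian is non-zero. Therefore each $u^\alpha$ occurring in $P$ is a $D$-linear combination of $P,\xi P,\dots,\xi^{n-1}P$. Hence $\lambda_P\le n+\epsilon$ with $\epsilon$ negligible.

(b) If $u^\alpha$ and $u^\beta$ are distinct monomials of $P$, the product formula gives $\sum_v\deg(v)\lambda_P(v)\ge h(u^{\alpha-\beta})$.

(c) We may assume that $P$ and $Q$ are coprime elements of $D[u]$. Put $\phi=\min(\lambda_P,\lambda_Q)$, and let $n$ be a large standard integer. The constants implied by $O(\cdot)$ below do not depend on $n$.

Let $V$ be the space of polynomials in $D[u]$ of degree at most $n$. Let $f_1,\dots,f_l$ be a $D$-basis of $V\cap(P,Q)$. Since $P$ and $Q$ are coprime, this subspace has codimension $O(n^{-2}\dim V)$.

Let $\Lambda_j$ be the $\mathbf C$-span of the products of at most $j$ coefficients of the $f_i$. Its dimension grows polynomially in $j$. So we can fix $j$ with $\dim\Lambda_{j+1}\le(1+n^{-2})\dim\Lambda_j$. Consider
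$$W=\bigoplus_i\Lambda_jf_i\ \subset\ W'=\bigoplus_{|\alpha|\le n}\Lambda_{j+1}u^\alpha .$$
Their dimensions $M$ and $M'$ over $\mathbf C$ satisfy $M'-M=O(n^{-2}M)$. Let $\Delta\ne0$ be the Wronskian of a basis of $W$.

Choose a basis $\ell_bu^{\alpha_b}$, $1\le b\le M'$, of $W'$, and expand $\Delta$ by the Cauchy–Binet formula. Each summand omits only $M'-M$ basis elements. Hence $\Delta/u^{\sum_b\alpha_b}$ is a polynomial over $D$ in $u_1^{-1},\dots,u_r^{-1}$ of degree at most $n(M'-M)$. Its height is therefore $O(MH/n)$.

There is a small set $S$, containing the supports of the $u_i$, outside which every element of $W$ vanishes to order at least $\phi(v)$. The Wronskian satisfies $\mathrm{Wr}(\pi w_1,\dots,\pi w_M)=\pi^M\,\mathrm{Wr}(w_1,\dots,w_M)$. So $v(\Delta)\ge M\phi(v)$ for $v\notin S$, and
$$\sum_{v\notin S}\deg(v)\phi(v)=O(H/n).$$
The sum over $S$ is small by (a). Since $n$ is arbitrary, $\phi$ is negligible. ∎

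**Lemma 2.3.** *Let $P_1,\dots,P_l\in R$ be irreducible and pairwise non-associate, and let $S$ be a small set. For each $i$ there is a place $v\notin S$ with $v(P_i)=1$ and $v(P_j)=0$ for all $j\ne i$.*

*Proof.* Enlarge $S$ to contain the supports of the $u$'s and of the coefficients of the $P_j$ and of $\xi P_i$. Outside $S$, a multiple zero of $P_i$ is a zero of $\xi P_i$.

By Lemmas 2.1 and 2.2(c), the zeros that $P_i$ shares with $\xi P_i$ or with another $P_j$ form a small set. Add them to $S$. By Lemma 2.2(a) and (b), $P_i$ still has a zero outside $S$. ∎

## 3. Proof of the Main Theorem

### 3.1. Finite extensions

**Proposition 3.1.** *Assume (U). Let $E\subset\mathbf K$ be a finite extension of $D(u)$ with $E\cap\mathbf K_0=D$. Suppose that every $w\in E^*$ with $\xi w/w\in D$ has the form $au^\alpha$ with $a\in D^*$. Then $E=D(u)$.*

*Proof.* We use induction on $r$. The case $r=0$ holds because $\mathbf K_0$ is algebraically closed in $\mathbf K$.

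For $\rho\in\mathbb Z^r$, let $\partial_\rho$ be the $D$-linear derivation of $E$ with $\partial_\rho u^\alpha=\langle\rho,\alpha\rangle u^\alpha$. These derivations commute with each other and with the trace from $E$ to $D(u)$.

*Step 1: radicals.* Suppose that $y\in E^*$ and $y^e\in D(u)$ for some $e\ge1$. Factor $y^e=au^\alpha\prod P_i^{e_i}$ with the $P_i$ irreducible and non-associate. By Lemma 2.3, $e$ divides every $e_i$. Then $w=y/\prod P_i^{e_i/e}$ satisfies $\xi w/w\in D$. Hence $y\in D(u)$.

*Step 2: eigenfunctions.* Suppose that $y\in E$ and $\partial_\rho y=jy$, with $\rho$ primitive and $j\in\mathbb Q$. We claim that $y\in D(u)$.

After a monomial change of variables, $\partial_\rho=u_1\partial/\partial u_1$. Its kernel in $E$ is a finite extension of $D(u_2,\dots,u_r)$ satisfying the hypotheses of the proposition. By induction it equals $D(u_2,\dots,u_r)$. This kernel contains $y^eu_1^{-ej}$ whenever $e\geq 1$ and $ej\in\mathbb Z$. So Step 1 proves the claim.

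*Step 3: removing the poles at infinity.* Suppose that $E\ne D(u)$. Let $\tilde R$ be the integral closure of $R$ in $E$, and choose a non-zero $y\in\tilde R$ of trace zero. Choose a non-zero $P\in R$ lying in every height-one prime of $\tilde R$ that is ramified over $R$.

For primitive $\rho$, let $\nu_\rho$ be the valuation of $D(u)$ given on $R$ by $\nu_\rho(\sum a_\alpha u^\alpha)=\min_{a_\alpha\neq0}\langle\rho,\alpha\rangle$. Choose a finite set $\mathcal R$ of primitive vectors such that the Newton polytope of $P$ is
$$N=\{\alpha:\ \langle\rho,\alpha\rangle\ge\nu_\rho(P)\text{ for all }\rho\in\mathcal R\}.$$

Fix $\rho\in\mathcal R$ and take coordinates as in Step 2. Consider the embeddings of $E$ over $D(u)$ into the Puiseux series in $u_1$ over the algebraic closure of $D(u_2,\dots,u_r)$. Under each of them, $\partial_\rho$ multiplies the term of exponent $j$ by $j$, and no $\partial_{\rho'}$ lowers the order. Let $J_\rho$ be the finite set of negative exponents occurring in the expansions of $y$. Put
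$$f=\prod_{\rho\in\mathcal R}\ \prod_{j\in J_\rho}(\partial_\rho-j)\ y .$$
All expansions of $f$ have non-negative order. Thus the characteristic polynomial $T^n+\sum_ib_iT^{n-i}$ of $f$ over $D(u)$ satisfies $\nu_\rho(b_i)\ge0$ for all $\rho\in\mathcal R$.

If $\mathfrak p$ is an unramified height-one prime, each $\partial_\rho$ preserves $\tilde R_{\mathfrak p}$, so $f\in\tilde R_{\mathfrak p}$. Since $\tilde R$ is normal, $P^mf\in\tilde R$ for some $m\ge1$. Hence $P^{mi}b_i\in R$, and its Newton polytope lies in $miN$.

It follows that $-v(b_i)\le mi\,\lambda_P(v)$ at every place, up to a negligible function. Consequently there is a negligible $\epsilon$ with
$$-v(f)\le m\lambda_P(v)+\epsilon(v)\qquad\text{for all }v.\tag{1}$$

*Step 4: $f$ has small height.* Let $\tilde R'$ be the ring generated by all $\xi^jz$ with $z\in\tilde R$ and $j\ge0$. Every element of $\tilde R$ is regular outside a small set of places. The same is therefore true of every element of $\tilde R'$.

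If $\mathfrak p$ is ramified, then $\tilde R'\not\subset\tilde R_{\mathfrak p}$. Otherwise $\xi$ would preserve $\tilde R_{\mathfrak p}$. The irreducible $P_1\in R$ below $\mathfrak p$ lies in $\mathfrak p^2\tilde R_{\mathfrak p}$, so we would get $\xi P_1\in\mathfrak p\tilde R_{\mathfrak p}\cap R=P_1R$. This contradicts Lemma 2.1.

Let $\Sigma$ be the set of non-zero elements of $R$ coprime to $P$. Then $\tilde R_\Sigma$ is a semi-local Dedekind domain or a field. Its overring $\tilde R'_\Sigma$ is therefore an intersection of rings $\tilde R_{\mathfrak p}$, and by the last paragraph only unramified primes occur. So $f\in\tilde R'_\Sigma$. That is, $Qf\in\tilde R'$ for some $Q$ coprime to $P$.

Outside a small set $S$ we thus have $-v(f)\le\lambda_Q(v)$. Together with (1), this bounds $-v(f)$ by $m\min(\lambda_P,\lambda_Q)+\epsilon$ outside $S$ and by $m\lambda_P+\epsilon$ on $S$. By Lemma 2.2(a) and (c), $h(f)$ is small.

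*Step 5: conclusion.* We have $f\in E\cap\mathbf K_0=D$, and $f$ has trace zero. So $f=0$. Apply the factors $\partial_\rho-j$ to $y$ one at a time. The last non-zero function obtained is an eigenfunction of trace zero. By Step 2 it lies in $D(u)$, so it is zero. This is a contradiction. ∎

### 3.2. Admissible fields

**Definition 3.2.** Let $\mathbf C\subset E\subset\mathbf K$ be a field. A *relation* of $E$ is a finite sum
$$\sum_ic_i\,\frac{dq_i}{q_i}\in\Omega_{E/\mathbf C},\qquad q_i\in E^*,\quad c_i\in{}^*\mathbb Q,\quad\sum_ic_i\operatorname{div}q_i=0 .$$
The field $E$ is *admissible* if it is finitely generated over $\mathbf C$, contains the $X_i$, and $\Omega_{E/\mathbf C}$ is spanned over $E$ by the $dX_i$ and the relations. We write $\mathcal D(E)$ for the ${}^*\mathbb Q$-span of the divisors of the elements of $E^*$.

The derivation $\xi$ annihilates relations, so an admissible field is stable under $\xi$.

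A monomial $M=c\prod q_i^{N_i}$ with $N_i\in{}^*\mathbb Z$ gives the relation $dM/M-\sum N_i\,dq_i/q_i$. Hence every $f\in\mathbf A$ lies in an admissible field, namely the one generated by $X$ and the monomials in a representation of $f$.

**Proposition 3.3.** *Let $E$ be admissible, and let $H$ be the largest height in a finite set of generators. Suppose that $H$ is infinite, and put $D=E\cap\mathbf K_0$. Then $D$ is admissible, and $E=D(u_1,\dots,u_r)$, where $r\ge1$, (U) holds, and $\operatorname{div}u_i\in\mathcal D(D)$ for all $i$.*

*Proof.* Every element of $E$ has height $O(H)$. Let $U$ be the group of elements of $E^*$ with small support. Equivalently, $U=\{w\in E^*:\xi w/w\in D\}$.

The group $U/D^*$ is torsion-free, and it has finite rank $r$ by Lemma 2.1. Let $u_1,\dots,u_r\in U$ be independent modulo $D^*$. By the same lemma, elements of $U$ in distinct cosets of $D^*u^{\mathbb Z^r}$ are linearly independent over $D(u)$. They lie in the algebraic closure of $D(u)$ in $E$, which is a finite extension. So $U/D^*$ is finitely generated, and we may take $u$ to be a basis of it.

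Consider a relation. After regrouping, we may assume that its coefficients $c_i$ are linearly independent over $\mathbb Q$. At a place $v$ in the union of the supports of the $q_i$ we have $\sum c_iv(q_i)=0$, so $\max_i|v(q_i)|$ is infinite.

The minimum $\mu$ of this internal function on that union is attained, so $\mu$ is infinite. The union therefore has size at most $2\sum h(q_i)/\mu$, which is small. Thus $q_i\in U$, and every relation can be written as
$$\sum_{i=1}^rc_i\frac{du_i}{u_i}+\sum_jc'_j\frac{da_j}{a_j},\qquad a_j\in D^*.\tag{2}$$

Since the $X_i$ lie in $D$, the $du_i$ span $\Omega_{E/D}$. So $E$ is finite over $D(u)$, and $E=D(u)$ by Proposition 3.1. We have $r\ge1$ because $E\ne D$.

The vectors $(c_1,\dots,c_r)$ arising in (2) span $E^r$ over $E$, hence span ${}^*\mathbb Q^r$ over ${}^*\mathbb Q$. So for each $i$ there is a relation $\omega_i$ whose vector is the $i$-th basis vector. In particular $\operatorname{div}u_i\in\mathcal D(D)$.

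Every relation of $E$ is a combination of the $\omega_i$ and a relation of $D$. Moreover,
$$\Omega_{E/\mathbf C}=(E\otimes_D\Omega_{D/\mathbf C})\oplus\bigoplus_iE\omega_i .$$
Hence the $dX_i$ and the relations of $D$ span $\Omega_{D/\mathbf C}$. Finally, $D$ is finitely generated, being a subfield of $E$. ∎

**Proposition 3.4.** *If $E$ is admissible, $w\in\mathbf K^*$ and $\operatorname{div}w\in\mathcal D(E)$, then $w\in\mathbf A$. In particular, $E\subset\mathbf A$.*

*Proof.* We use induction on the transcendence degree of $E$. If all generators have finite height, then $w$ is a monomial in finitely many polynomials of finite degree, so $w\in\mathbf A$.

Otherwise write $E=D(u)$ as in Proposition 3.3. By induction, $D$ and the $u_i$ lie in $\mathbf A$, so $E\subset\mathbf A$. Factoring in $R$, we obtain
$$\operatorname{div}w=\sum_lc_l\operatorname{div}P_l+\Gamma,\qquad\Gamma\in\mathcal D(D),\tag{3}$$
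with the $P_l$ irreducible and non-associate.

The support of $\Gamma$ is small. By Lemma 2.3, each $c_l$ is the order of $w$ at some place, so $c_l\in{}^*\mathbb Z$. By induction $w/\prod P_l^{c_l}\in\mathbf A$, and hence $w\in\mathbf A$. ∎

### 3.3. Proof of Theorem 1.2

Pass to the ultrapower. By Proposition 3.4, it suffices to find an admissible field containing the $g_i$.

We have a finite list $q_1,q_2,\dots$ which begins with the variables $X,Y$ and contains the $F_i$. Each later entry is a sum of at most two monomials in earlier ones, with exponents in ${}^*\mathbb N$. Let $Z$ be the set of indices $j$ with $q_j(X,g)=0$.

Define $\tilde q_j$ by the same recursion, deleting every monomial in which an entry indexed by $Z$ has positive exponent. Then $\tilde q_j(X,g)=q_j(X,g)$ for all $j$. Also, wherever the $\tilde q_j$ with $j\in Z$ all vanish, we have $\tilde q_j=q_j$ for every $j$. So $g$ is an isolated solution of the system $\tilde q_j=0$, $j\in Z$.

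Let $\mathcal S$ be the $\mathbf C$-algebra generated by the $\tilde q_j$, the remaining monomials, and the $1/\tilde q_j$ for $j\notin Z$. It is finitely generated and stable under the $\partial/\partial Y_i$, and its elements are regular at $Y=g$. Let $\mathfrak p$ be the kernel of evaluation at $Y=g$. Let $E\subset\mathbf K$ be the fraction field of the image.

Suppose that $E$ is not admissible. Then some non-zero $\mathbf C$-derivation $\delta$ of $E$ annihilates the $X_i$ and all relations. Each remaining monomial gives a relation. So induction along the list yields
$$\delta\big(f(X,g)\big)=\sum_i\delta(g_i)\,\frac{\partial f}{\partial Y_i}(X,g)\qquad(f\in\mathcal S).$$
After scaling $\delta$, we have $\delta(g_i)=b_i(X,g)$ with $b_i\in\mathcal S$, and these values are not all zero. The derivation $\theta=\sum b_i\,\partial/\partial Y_i$ then preserves $\mathfrak p$.

Choose finitely many generators of $\mathfrak p$. Finitely many identities express that the ideal they generate is $\theta$-stable and contains the $\tilde q_j$, $j\in Z$. These identities hold in almost every factor of the ultrapower.

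In such a factor, we obtain a $\theta$-stable ideal in the local ring of $\mathbb F(X)[Y]$ at $Y=g$. Its radical is the maximal ideal, because $g$ is isolated. In characteristic zero the radical of a stable ideal is stable. So every $b_i=\theta(Y_i-g_i)$ vanishes at $g$, a contradiction. ∎

*Proof of Corollary 1.3.* The polynomial $F$ has a non-zero multiple of division-free additive complexity at most $a$. Apply Theorem 1.2 to it. If $g^n=P/Q$, take $F=QY^n-P$. ∎

## 4. Composition factors

Here $k=1$ and the variable is $x$. Theorem 1.4 follows from the next proposition, applied to $t=G\circ g$ and an admissible field containing $t$.

**Proposition 4.1.** *Let $E$ be admissible, and let $G$ and $g$ be non-constant internal rational functions. Put $t=G\circ g$. If $\operatorname{div}t\in\mathcal D(E)$, then $g\in\mathbf A$.*

*Proof.* We use induction on the transcendence degree of $E$. Let $s$ be the number of distinct complex zeros and poles of $G$.

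Suppose first that $s$ is finite. Then $G=c\prod p_j^{N_j}$ with finitely many polynomials $p_j$ of finite degree. The hypothesis gives a relation of $E(g)$ which expresses $(G'/G)(g)\,dg$ in terms of differentials from $E$. So $E(g)$ is admissible, and $g\in\mathbf A$.

Suppose now that $s$ is infinite, and let $H$ be the largest height of a generator of $E$. The support of $t$ has size $O(H)$. By the Riemann–Hurwitz formula its size is at least $(s-2)h(g)$. Hence $H$ is infinite and $g\in\mathbf K_0$.

Write $E=D(u)$, and decompose $\operatorname{div}t$ as in (3) with all $c_l\ne0$. If no $P_l$ occurs, we apply the induction hypothesis to $D$. Otherwise
$$\frac{\xi t}{t}\in\sum_lc_l\frac{\xi P_l}{P_l}+D .$$
By Lemma 2.1, $\xi t/t=N/P$ with $N,P\in R$ coprime and $P=\prod P_l$. Let $n\geq2$ be the number of terms of $P$, and let $t_1$ be the ratio of two distinct terms. Then $t_1$ is non-constant and $\operatorname{div}t_1\in\mathcal D(D)$. We show that $t_1$ has at most $n^2$ conjugates over $\mathbb F(g)$.

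Extend $\xi$ and the normalized height $h$ to an algebraic closure $\Omega$ of $\mathbb F(x)$. Let $\sigma$ be an internal embedding of $\mathbb F(x)$ in $\Omega$ that fixes $\mathbb F(g)$. Since $h(g)=h(\sigma g)=h(g)\,h(\sigma x)$, the map $\sigma$ preserves heights. Moreover,
$$\xi(\sigma z)=\frac{\xi g}{\sigma(\xi g)}\,\sigma(\xi z),$$
since both sides agree for $z\in\mathbb F(g)$.

Let $D'$ be the algebraic closure in ${}^*\Omega$ of the field generated by $\mathbf K_0$ and $\sigma\mathbf K_0$. It is $\xi$-stable, contains the constants, and consists of elements of small height. It also contains the logarithmic derivatives of the $u_i$ and the $\sigma u_i$.

Choose a basis $w$ of the group that the $u_i$ and $\sigma u_i$ generate modulo $D'^*$. The proof of Lemma 2.1 shows that $w$ is algebraically independent over $D'$. Distinct monomials in $u$, and likewise in $\sigma u$, have distinct exponents in $w$, because their ratios do not have small height. So $D'[w^{\pm1}]$ is a free module over $R$ and over $\sigma R$. The pairs $N,P$ and $\sigma N,\sigma P$ therefore remain coprime in it.

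The function $N/(P\,\xi g)=(G'/G)(g)$ is fixed by $\sigma$. By unique factorization, $P$ and $\sigma P$ differ by a unit of $D'[w^{\pm1}]$. Thus $\sigma t_1$ is again a ratio of two terms of $P$. This holds for every $\sigma$, which gives the bound $n^2$.

By Lüroth's theorem, $\mathbb F(g,t_1)=\mathbb F(g_1)$ for some $g_1$, and $g$ is a rational function of $g_1$ of degree at most $n^2$. The induction hypothesis, applied to $D$, $t_1$ and $g_1$, gives $g_1\in\mathbf A$. Hence $g\in\mathbf A$. ∎

## 5. Limits

*Proof of Theorem 1.5.* Pass to the ultrapower. Let $\mathbf V$ be the valuation ring of ${}^*\mathcal P$, whose residue field is $\mathbf C$. Let $Q_1,\dots,Q_a$ be the intermediate functions in a representation of $f$. Initial forms are multiplicative, so it suffices to show that $\operatorname{in}Q_j\in\mathbf A$ for each $j$. Call an algebra *differential* if it is stable under all $\partial/\partial X_i$.

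*Step 1: a base point.* The field generated over ${}^*\mathcal P$ by $X$ and the monomials of the representation is differential and has finite transcendence degree. Its residue field for the Gauss valuation is therefore differential and of finite transcendence degree over $\mathbf C$.

A transcendence basis of the residue field, its first derivatives and the $\operatorname{in}Q_j$ generate a differential subfield. Inverting a common denominator, we find a finitely generated differential $\mathbf C$-algebra $\mathcal B\subset\mathbf K$ containing all $\operatorname{in}Q_j$.

Write each $Q_j$ as a constant times a quotient of internal polynomials over $\mathbf V$ with non-zero reductions. Choose $x\in\mathbf C^k$, with non-zero coordinates, at which these reductions do not vanish and the generators of $\mathcal B$ are regular. Let $\tau$ denote the Taylor series at $x$, restricted to standard exponents. Then $U_j=Q_j/Q_j(x)$ has Taylor coefficients in $\mathbf V$.

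Let $\mathbf A_x$ be the smallest $\mathbf C$-algebra that contains $X$ and contains $g^N$, for all $N\in{}^*\mathbb Z$, whenever it contains $g$ and $g(x)\ne0$. We have $\mathbf A_x\subset\mathbf A$. Each element of $\mathbf A_x$ lies in a finitely generated differential algebra of functions regular at $x$.

In such an algebra, $\tau(g)=0$ implies $g=0$. Indeed, the standard derivatives of $g$ generate a finitely generated differential ideal that vanishes at $x$. By transfer, all internal derivatives of $g$ vanish at $x$.

*Step 2: good series.* Consider the local rings $(\mathcal O,\mathfrak m)$ obtained by localizing a finitely generated $\mathbf C$-subalgebra of $\mathbf V$ at its elements of valuation zero. They are Noetherian, with residue field $\mathbf C$.

Call a power series over $\mathcal O$ *good* if, for every standard $n$, its reduction modulo $\mathfrak m^n$ lies in $\tau(\mathbf A_x)\otimes\mathcal O/\mathfrak m^n$. Equivalently, every $\mathbf C$-linear form on $\mathcal O$ that vanishes on a power of $\mathfrak m$ maps the series into $\tau(\mathbf A_x)$. Good series form an $\mathcal O$-algebra, and they remain good when $\mathcal O$ is enlarged.

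Suppose that $\tau(U)$ is good, $U(x)=1$ and $N\in{}^*\mathbb Z$. The binomial series shows that $\tau(U^N)$ has coefficients in $\mathcal O$. Modulo $\mathfrak m^n$ we can write $\tau(U)=\tau(g)(1+\nu)$, where $g\in\mathbf A_x$, $g(x)=1$ and $\nu\in\tau(\mathbf A_x)\otimes\mathfrak m/\mathfrak m^n$. Then
$$\tau(U^N)\equiv\tau(g^N)\sum_{i<n}\binom Ni\nu^i\pmod{\mathfrak m^n}.$$
So $\tau(U^N)$ is good.

*Step 3: induction on $j$.* We show that $\tau(U_j)$ is good over some $\mathcal O$. A non-zero constant multiple of $Q_j$ has the form $c_1M_1+c_2M_2$, where $c_1,c_2\in\mathbf V$ and $M_1,M_2$ are products of powers of the $X_i/x_i$ and the earlier $U_i$. Enlarge $\mathcal O$ to contain $c_1$ and $c_2$. By Step 2, the Taylor series $\phi$ of this function is good.

Let $\eta$ be the constant term of $\phi$, and let $I\subset\mathcal O$ be the ideal generated by its coefficients. Since $\phi/\eta=\tau(U_j)$, we have $I/\eta\subset\mathbf V$. Let $(\mathcal O',\mathfrak m')$ be the localization of $\mathcal O[I/\eta]$.

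Let $\ell$ be a linear form on $\mathcal O'$ vanishing on $\mathfrak m'^{\,n}$. The form $b\mapsto\ell(b/\eta)$ on $I$ vanishes on $\mathfrak m^nI$. By the Artin–Rees lemma it vanishes on $I\cap\mathfrak m^{n'}$ for some $n'$, so it extends to a linear form on $\mathcal O/\mathfrak m^{n'}$. Hence $\ell(\phi/\eta)\in\tau(\mathbf A_x)$, and $\tau(U_j)$ is good over $\mathcal O'$.

Reducing modulo the maximal ideal, we see that a non-zero constant multiple of $\operatorname{in}Q_j$ has the same Taylor series as some $g\in\mathbf A_x$. By Step 1 it equals $g$. ∎

## 6. Applications

**Corollary 6.1.** *Let $F\in\mathbb F[X,Y]$ be non-zero, with $L(F)\le a$ and $\deg_YF\le d$. The coefficients of every monic factor of $F$ in $\mathbb F(X)[Y]$ have additive complexity bounded in terms of $k,a,d$.*

*Proof.* Interpolation at $d+1$ general constant values of $Y$ bounds the complexity of the coefficients of $F$. In the ultrapower, the coefficients of a monic factor are therefore algebraic over $\mathbf A$. By Corollary 1.3, $\mathbf A$ is algebraically closed in $\mathbf K$. ∎

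For $\mathbb T\subset\mathbb R^k\times\mathbb R_{>0}$, let $\mathbb T_{\mathrm{limit}}$ be the fibre over $0$ of its closure, as in [2, 3].

**Corollary 6.2.** *Let $\mathbb T$ be defined by a quantifier-free formula in non-zero polynomials $P_i(X,t)$ with $L(P_i)\le a$. There are non-zero $\bar P_i\in\mathbb R[X]$ with $L(\bar P_i)\le B_3(k,a)$ such that, outside the hypersurface $\prod_i\bar P_i=0$, the set $\mathbb T_{\mathrm{limit}}$ is defined by the same formula in the $\bar P_i$.*

*Proof.* Let $\bar P_i$ be the coefficient of the lowest power of $t$ in $P_i$, and apply Theorem 1.5. If $\bar P_i(x)\ne0$, then $P_i$ has the sign of $\bar P_i(x)$ at all points near $(x,0)$ with $t>0$. ∎

**Corollary 6.3.** *The additive complexity over $\mathbb C$ of the Chebyshev polynomial $T_d$ tends to infinity with $d$.*

*Proof.* Otherwise $T_d$ lies in an admissible field for some infinite $d$. Applying Proposition 3.3 repeatedly, we reach a field $D(u)$ that contains $T_d$, with $T_d\notin D$. Since $T_d$ has only one pole, Lemma 2.3 shows that $T_d\in R$.

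The operator $(1-x^2)\partial_x^2-x\partial_x+d^2$ annihilates $T_d$ and preserves each $Du^\alpha$. So it annihilates every term of $T_d$. Its rational solutions are the constant multiples of $T_d$. Hence $T_d$ has a single term, and so has small support. But $T_d$ has $d=h(T_d)$ distinct zeros, and $d$ is not small. ∎

This justifies Remark 1.7. The pair $(Y,Z)=\big(T_d(x),\,x+\sqrt{x^2-1}\big)$ is an isolated solution of
$$Z^2-2xZ+1=0,\qquad 2YZ^d=Z^{2d}+1 .$$
Also, the composition $T_d\big((x+x^{-1})/2\big)=(x^d+x^{-d})/2$ needs only one addition.
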